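# Identities in the embedding theorem for proper action pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carson, Dolinka, East, Gould and Zenab proved that every $(U,S)$-proper monoid embeds naturally in a semidirect product $N\rtimes S/\sigma$. They asked which identities of $U$ can be passed on to $N$, and in particular whether $N$ can be a band when $U$ is a band. We classify the monoid varieties in which their natural embedding theorem holds. These are the variety of all monoids and the varieties omitting two explicit monoids, of orders 3 and 5. We answer the question on bands negatively, even for arbitrary embeddings. We also prove that every proper monoid embeds in $N\rtimes S/\sigma$ with $N$ in the variety generated by $U$ and the six-element Brandt monoid, and divides such a product with $N$ in the variety generated by $U$ alone.

## 1. Introduction

### Definitions

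We follow [CDEGZ]. Let $M=US$ be a monoid with submonoids $U$ and $S$. Suppose that $S$ acts on the left of $U$ by semigroup endomorphisms $u\mapsto{}^su$, and that $su={}^su\,s$. Put $s^+={}^s1$ and $S^+=\{s^+:s\in S\}$.

Let $\sigma$ be the congruence on $S$ generated by the pairs $(s,t)$ such that $ps=qt$ for some $p,q\in\langle S^+\rangle$. Write $T=S/\sigma$, and write $\hat s$ for the class of $s$. The monoid $M$ is **proper** if
$$us=vt\iff us^+=vt^+\text{ and }\hat s=\hat t\qquad(u,v\in U,\ s,t\in S).$$
Each element $m=us$ of a proper monoid has well-defined coordinates $m^+=us^+\in U$ and $\hat m=\hat s\in T$, and these determine $m$.

In a semidirect product $N\rtimes T$, the identity of $T$ acts identically and $(a,g)(b,h)=(a\,{}^gb,gh)$. Embeddings are semigroup embeddings. An embedding $M\to N\rtimes T$ is **natural** [CDEGZ, §5.5] if it has the form
$$m\mapsto(\xi(m^+),\hat m)$$
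for a semigroup homomorphism $\xi:U\to N$.

Varieties are monoid varieties, and $\operatorname{Var}(U)$ is the variety generated by $U$. A variety $\mathbf V$ has the **(natural) embedding property** if every proper monoid with $U\in\mathbf V$ has a (natural) embedding in some $N\rtimes T$ with $N\in\mathbf V$.

### Previous results

The embedding theorems of [CDEGZ, §§5.4–5.7] extend O'Carroll's theorem on $E$-unitary inverse semigroups [O]. All the embeddings constructed there are natural. They establish the natural embedding property for four varieties: all monoids, commutative monoids, semilattices, and left regular bands. The theorem for general $U$ says nothing about the identities of $N$.

The final remark of [CDEGZ, §5.7] poses the problem of classifying the collections of identities that lead to analogous embedding results. It asks specifically about bands and about right regular bands (bands satisfying $xyx\approx yx$). I know of no later progress on this problem.

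There are related results for other kinds of extension. Szendrei [S] embedded every $E$-unitary regular semigroup whose band $E$ of idempotents is regular in a semidirect product of a band from the variety of $E$ by a group. Billhardt [B] showed that a general $E$-unitary regular semigroup need not embed in a semidirect product of a band by a group. De Baecke [D] recently proved a Kaluzhnin–Krasner theorem for Schreier extensions of monoids. That theorem needs unique factorisation in the fibres, which proper monoids generally lack.

### New results

Let $R_2^1$ be the two-element right zero semigroup with an identity adjoined. It generates the variety of right regular band monoids. In terms of $2\times2$ matrix units, let
$$B_2^1=\{1,E_{00},E_{01},E_{10},E_{11},0\},\qquad B_0^1=B_2^1\setminus\{E_{10}\}.$$

**Theorem A.** *A variety has the natural embedding property if and only if it is the variety of all monoids or it contains neither $R_2^1$ nor $B_0^1$.*

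*When the property holds, $N$ can be chosen finite whenever $M$ is finite. When it fails, there is a finite counterexample with $|T|=5$.*

Thus one decides the property for a finite set of identities by testing them in two small monoids. New positive cases include the variety defined by $xyx\approx x^2y$, which contains all commutative monoids and all left regular band monoids, and the variety defined by $xyx\approx yx^2$ and $x^2y^2\approx y^2x^2$.

Without naturality, there is a theorem for every $U$. Recall that $M$ *divides* a semigroup if it is a homomorphic image of a subsemigroup.

**Theorem B.** *Let $M=US$ be any proper monoid.*

1. *$M$ embeds in some $N\rtimes T$ with $N\in\operatorname{Var}(U\times B_2^1)$. The second coordinate of the embedding is $m\mapsto\hat m$, so $U$ embeds in $N\times\{1\}$.*
2. *$M$ divides some $N\rtimes T$ with $N\in\operatorname{Var}(U)$.*

*In both parts, $N$ can be chosen finite if $M$ is finite.*

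The factor $B_2^1$ cannot be dropped from part 1.

**Theorem C.** *There is a proper monoid of order $22$, with $U$ a right regular band and $T\cong\mathbb Z_5$, that does not embed in any semidirect product of a completely regular semigroup by a group.*

This answers both specific questions of [CDEGZ] negatively. Since $B_0^1$ is not completely regular, the three theorems give the following.

**Corollary.** *A variety of completely regular monoids has the embedding property if and only if it omits $R_2^1$. Every variety containing $B_2^1$ has the embedding property. In particular, the variety $x^n\approx x^{n+k}$, where $k\ge1$, has the embedding property exactly when $n\ne1$, and the natural embedding property exactly when $n=0$.*

The classification is complete for natural embeddings. For arbitrary embeddings, we do not decide the varieties that are not completely regular, omit $B_2^1$, and contain $R_2^1$ or $B_0^1$.

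## 2. Coordinates

Let $M=US$ be proper. The definitions give
$${}^1u=u,\qquad s=s^+s,\qquad s^+\,{}^su={}^su={}^su\,s^+,\qquad (st)^+={}^s(t^+)=(st)^+s^+.$$
The map $m\mapsto\hat m$ is a homomorphism, and $u^+=u$ for $u\in U$. From $us\cdot vt=u\,{}^sv\,st$ we obtain, for $m,n\in M$,
$$m\in Us\ \Longrightarrow\ m^+=m^+s^+\ \text{ and }\ (mn)^+=m^+\,{}^s(n^+).\tag{1}$$
In particular $(mn)^+=(mn^+)^+$. Applying (1) to $m=us=ut$ gives
$$\hat s=\hat t,\quad u=us^+=ut^+\ \Longrightarrow\ u\,{}^sv=u\,{}^tv\quad(v\in U).\tag{2}$$

By (1), a map $\xi:U\to N$ defines a natural embedding exactly when it is injective and
$$\xi(u\,{}^sv)=\xi(u)\,{}^{\hat s}\xi(v)\qquad\text{whenever }u=us^+.\tag{3}$$

For a monoid $N$, let $T$ act on $N^T$ by $({}^hf)(g)=f(gh)$. To embed $M$ naturally in $N^T\rtimes T$, it suffices to find maps $\phi_g:U\to N$ for $g\in T$, with $\phi_1$ injective, such that
$$\phi_g(u\,{}^sv)=\phi_g(u)\,\phi_{g\hat s}(v)\qquad\text{whenever }u=us^+.\tag{4}$$
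Indeed, $\xi(u)=(\phi_g(u))_{g\in T}$ then satisfies (3).

This gives a short proof of the known case of all monoids, recasting the trace argument of [CDEGZ, §5.5]. Partial maps are composed from left to right throughout.

**Lemma 1.** *Every proper monoid has a natural embedding, with finite first factor if $M$ is finite.*

*Proof.* Let $N$ be the monoid of partial maps of $U$. Let $\phi_g(v)$ be the partial map $m^+\mapsto(mv)^+$, where $m$ ranges over the elements with $\hat m=g$. If $u=us^+$, then $\phi_g(u)\phi_{g\hat s}(v)$ acts by
$$m^+\mapsto(mu)^+=(mus)^+\mapsto(musv)^+=(mu\,{}^sv)^+.$$
This is (4). Also, $\phi_1(v)$ sends $1$ to $v$, so $\phi_1$ is injective. ∎

## 3. Natural embeddings that preserve every identity

For a set $E$ of idempotents of a monoid $N$, consider two conditions:

- **(L)** $ex=exe$ for all $e\in E$ and $x\in N$.
- **(R)** $xe=exe$ and $ef=fe$ for all $e,f\in E$ and $x\in N$.

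Either condition passes to the submonoid $\langle E\rangle$, which is then a band satisfying $efe=ef$.

**Theorem 2.** *If $S^+$ satisfies (L) or (R) in $U$, then $M$ embeds naturally in some $N\rtimes T$ with $N\in\operatorname{Var}(U)$. If $M$ is finite, then $N$ can be chosen finite.*

This includes the case of central $S^+$ studied in [CDEGZ, §5.4].

We construct the maps $\phi_g$ one at a time, by gluing homomorphisms. For a semigroup homomorphism $\alpha:U\to N$, write $\alpha^+=\alpha(1)$. For $p\in N$, write $p\alpha$ for the map $v\mapsto p\,\alpha(v)$. Call a family $\mathcal F$ of such homomorphisms **coherent** if
$$\alpha^+\beta^+\alpha=\alpha^+\beta\qquad(\alpha,\beta\in\mathcal F).$$

**Lemma 3 (gluing).** *Let $\mathcal F$ be a nonempty coherent family such that $E=\{\alpha^+:\alpha\in\mathcal F\}$ satisfies (L) or (R). Put*
$$Y=\{p\alpha:p\in\langle E\rangle,\ \alpha\in\mathcal F\},$$
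*and define $\Phi:U\to N^Y$ by $\Phi(v)(y)=y(v)$. Identify $N$ with the constant functions, and let $A\le N^Y$ be generated by $N$ and $\Phi(U)$.*

*Then $\Phi$ is a semigroup homomorphism. Moreover, $A$ has a congruence $\equiv$ that separates the constants and satisfies*
$$\beta^+\Phi(v)\equiv\beta(v)\qquad(\beta\in\mathcal F,\ v\in U).$$

*Proof.* Assume (L) first. For $p\in\langle E\rangle$, the map $x\mapsto px$ is a semigroup endomorphism of $N$. Hence every $y\in Y$ is a homomorphism, and so is $\Phi$.

Say that $f\in A$ has *limit* $n\in N$ if there is $\alpha\in\mathcal F$ such that
$$f(\alpha^+y)=f(y)\ \text{ for all }y\in Y,\qquad f(\alpha)=n.$$
A function has at most one limit. Indeed, if $\alpha$ and $\beta$ both satisfy the first condition, then
$$f(\alpha)=f(\beta^+\alpha)=f(\alpha^+\beta^+\alpha)=f(\alpha^+\beta)=f(\beta).$$

Put $f\equiv f'$ if, for all $a,b\in A$, the functions $afb$ and $af'b$ either have the same limit or both have none. This is a congruence. It separates the constants, since each constant is its own limit.

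Fix $a,b\in A$. We compare $a\beta^+\Phi(v)b$ with $a\beta(v)b$.

Suppose that $a$ is constant. Every $f\in A$ satisfies $\beta^+f(\beta^+y)=\beta^+f(y)$, because the generators do and $x\mapsto\beta^+x$ is an endomorphism. Both functions being compared lie in $a\beta^+A$, so both are invariant under $y\mapsto\beta^+y$. They agree at $y=\beta$. Hence they have the same limit.

Otherwise $a\in A\,\Phi(u)A$ for some $u$. Since $y(u)=y(u)y^+$ and $y^+\in\langle E\rangle$, condition (L) gives $a(y)=a(y)y^+$ for all $y$. For $y=p\alpha$ we have
$$y^+\beta^+y(v)=p\alpha^+\beta^+p\,\alpha(v)=p\alpha^+\beta^+\alpha(v)=p\alpha^+\beta(v)=y^+\beta(v).$$
So the two functions are equal. This proves the lemma under (L).

Now assume (R). Coherence reads $\beta^+\alpha=\alpha^+\beta$, and hence
$$\alpha(v)\beta^+=\beta^+\alpha(v)\beta^+=\alpha^+\beta(v)\beta^+=\alpha^+\beta(v)=\beta^+\alpha(v).$$
Thus $E$ commutes with every value of every member of $\mathcal F$. In the opposite monoids, $E$ satisfies (L), the family $\mathcal F$ is still coherent, and the sets $Y$ and $A$ are unchanged. The first case shows that $\Phi$ is a homomorphism, and gives a congruence that separates the constants and satisfies $\Phi(v)\beta^+\equiv\beta(v)$. Finally, $\Phi(v)\beta^+=\beta^+\Phi(v)$. ∎

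*Proof of Theorem 2.* Fix whichever of (L) and (R) holds. For $\alpha:U\to N$ and $s\in S$, let $\alpha s$ denote the map $v\mapsto\alpha({}^sv)$. Then $(\alpha s)t=\alpha(st)$.

Let $1\in D\subseteq T$. A *partial solution on $D$* consists of a monoid $N\in\operatorname{Var}(U)$ containing $U$ and semigroup homomorphisms $\phi_g:U\to N$ for $g\in D$, with $\phi_1$ the inclusion. We require that the families
$$\mathcal F_k=\{\phi_gs:g\in D,\ s\in S,\ g\hat s=k\}\qquad(k\in T)$$
satisfy three conditions:

- (a) The set $\{\alpha^+:\alpha\in\bigcup_k\mathcal F_k\}$ satisfies the fixed condition (L) or (R) in $N$.
- (b) Each $\mathcal F_k$ is coherent.
- (c) $\beta^+\phi_k=\beta$ for all $k\in D$ and $\beta\in\mathcal F_k$.

*Start.* Take $D=\{1\}$ and $N=U$. Condition (a) is the hypothesis. Condition (b) is (2) with $u=s^+t^+$. Condition (c) is (2) with $t=1$ and $u=s^+$.

*Extension.* Take a partial solution on $D$, and let $h\notin D$. The family $\mathcal F_h$ is nonempty because $1\in D$. Apply Lemma 3 to it. Replace $N$ by $A/{\equiv}$, which contains $N$ and lies in $\operatorname{Var}(U)$, and let $\phi_h$ be induced by $\Phi$.

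Lemma 3 gives (c) for the old members of $\mathcal F_h$. We show that all the other required equations already hold in $A$, by evaluating them at a point $y=p\alpha\in Y$.

The new members of $\mathcal F_k$ are the maps $\Phi s$ with $h\hat s=k$. At $y$, such a map becomes $p\beta$, where $\beta=\alpha s$ is an old member of $\mathcal F_k$. Condition (a) follows, since (L) and (R) pass to products.

For (b), consider $p_1\beta$ and $p_2\gamma$, where $\beta,\gamma$ are old members of $\mathcal F_k$ and $p_1,p_2\in\{1,p\}$. Put $x=p_1\beta^+p_2$. Using $efe=ef$, we get
$$(p_1\beta)^+(p_2\gamma)^+(p_1\beta)=x\gamma^+\beta=x\beta^+\gamma^+\beta=x\beta^+\gamma=(p_1\beta)^+(p_2\gamma).$$

For (c) with $k\in D$, we have $(p\beta)^+\phi_k=p\beta$. For (c) with $k=h$ and a new member, $\beta=\alpha s$ satisfies $\alpha^+\beta=\beta$. Coherence of the old family $\mathcal F_h$ then gives
$$(p\beta)^+(p\alpha)=p\beta^+\alpha=p\beta^+\alpha^+\beta=p\beta.$$
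So we have a partial solution on $D\cup\{h\}$.

*Conclusion.* Well-order $T$ and repeat the extension, taking unions at limit stages. Unions of chains preserve (a)–(c) and membership of $\operatorname{Var}(U)$. We reach $D=T$. For $u=us^+$, condition (c) now gives
$$\phi_g(u)\phi_{g\hat s}(v)=\phi_g(u)\,(\phi_gs)^+\phi_{g\hat s}(v)=\phi_g(u)\phi_g({}^sv),$$
which is (4). If $M$ is finite, there are finitely many steps, and each preserves finiteness. ∎

The next lemma uses the usual technique of excluding small monoids.

**Lemma 4.** *Suppose that $\mathbf V$ contains neither $R_2^1$ nor $B_0^1$. Then in each member of $\mathbf V$ the set of all idempotents satisfies (L) or (R).*

*Proof.* If $\mathbf V$ omits the two-element semilattice, its members have no idempotent except $1$. So assume that it contains this semilattice. The two sides of any identity of $\mathbf V$ then involve the same letters.

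Let $P=\{1,e,a,0\}\le B_0^1$, where $e=E_{00}$ and $a=E_{01}$.

*Claim: if $P,R_2^1\notin\mathbf V$, then (L) holds throughout $\mathbf V$.*

Since $e$ and $a$ generate $P$, there is an identity $w(x,y)\approx w'(x,y)$ of $\mathbf V$ with $w(e,a)\ne w'(e,a)$. The letter $y$ must occur, so the two values are $a$ and $0$. We may therefore assume that $w=x^ky$ and $w'\notin x^*y$. Let $f=f^2$ and $u$ be elements of a member of $\mathbf V$.

If $y$ occurs once in $w'$, then $w'=x^iyx^j$ with $j\ge1$, and so $k\ge1$. Thus $fu=f^iuf$, which gives $fu=fuf$.

Otherwise $\mathbf V$ satisfies $y\approx y^{n+1}$ for some $n\ge1$. The elements $g=(fu)^n$ and $g'=gf$ are idempotents with $gg'=g'$ and $g'g=g$. If they were distinct, $\{1,g,g'\}$ would be a copy of $R_2^1$. So $g=gf$, and $fuf=fugf=fug=fu$. This proves the claim.

It remains to treat the case $P\in\mathbf V$. Let $Q$ be the opposite monoid of $P$ or of $R_2^1$. In either case, $Q$ has an element $b$ and an idempotent $f$ with $bf=b\ne fb$. Consider the submonoid of $P\times Q$ generated by
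$$\mathsf e=(e,1),\qquad\mathsf a=(a,b),\qquad\mathsf f=(1,f).$$
The words representing one of $1,\mathsf e,\mathsf f,\mathsf a$ are exactly those in $\mathsf e^*\cup\mathsf f^*\cup\mathsf e^*\mathsf a\mathsf f^*$. This set is closed under taking factors, so the remaining elements form an ideal. The Rees quotient is $B_0^1$. Hence neither choice of $Q$ lies in $\mathbf V$.

The dual of the claim now gives $uf=fuf$ for all $u$ and all idempotents $f$. For idempotents $f_1,f_2$, it follows that $g=f_1f_2$ and $g'=f_2f_1$ are idempotents with $gg'=g'$ and $g'g=g$. They are equal because $R_2^1\notin\mathbf V$. So (R) holds. ∎

Lemma 1, Theorem 2 and Lemma 4 prove the positive half of Theorem A.

## 4. Counterexamples

**Lemma 5.** *Let a free monoid $X^*$ act on a monoid $U$ by semigroup endomorphisms, with the empty word acting identically. Put $s^+={}^s1$. Let $\pi:X^*\to T$ be a surjective monoid homomorphism. Assume:*

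- *(i) if $\pi(s)=\pi(t)$ and $u\in Us^+\cap Ut^+$, then $u\,{}^sv=u\,{}^tv$ for all $v\in U$;*
- *(ii) some $z\in X^*$ satisfies $z^+s^+=z^+$ for all $s\in X^*$.*

*Then $M=\{(u,\pi(s)):s\in X^*,\ u\in Us^+\}$ is a proper monoid under*
$$(u,\pi(s))(v,g)=(u\,{}^sv,\pi(s)g)\qquad(u\in Us^+).$$
*Its factors are $U\times\{1\}\cong U$ and $S=\{(s^+,\pi(s)):s\in X^*\}$, and $S/\sigma\cong T$.*

*Proof.* The product is well defined by (i). So $M$ is a homomorphic image of the monoid $\{(u,s):u\in Us^+\}\subseteq U\rtimes X^*$. The map $s\mapsto(s^+,\pi(s))$ is a homomorphism. By (i) with $u=s^+$, words with the same image act in the same way, so $S$ acts on $U$.

Identify $u$ and $s$ with their images in $M$. Then $su={}^su\,s$ and $us=(us^+,\pi(s))$. Thus $ps=qt$ with $p,q\in U$ implies $\pi(s)=\pi(t)$. Conversely, $\pi(s)=\pi(t)$ implies $z^+s=z^+t$ by (ii). Hence $s\mathrel\sigma t$ exactly when $\pi(s)=\pi(t)$, and properness follows from the formula for $us$. ∎

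The next proposition completes the proof of Theorem A.

**Proposition 6.** *Let $\mathbf W$ be $\operatorname{Var}(R_2^1)$ or $\operatorname{Var}(B_0^1)$, and let $w\ne w'$ be words. There is a finite proper monoid $M$, with $U\in\mathbf W$ and $|T|=5$, such that $w\approx w'$ fails in $N$ whenever $M$ embeds naturally in $N\rtimes T$.*

*Proof.* We may assume that $w=x_1\cdots x_n$, where the $x_i$ are letters and $n\ge|w'|$.

*Step 1: an auxiliary monoid.* We construct a monoid $K\in\mathbf W$ of partial maps of $\Omega=\{0,\dots,2n\}$, containing the empty map $\varnothing$. It will contain distinct nonempty maps $q_0,\dots,q_{2n}$. For $1\le i\le2n$, it will also contain an idempotent $e_i$ with image $\{i-1,i\}$ and an element $a_i\in e_iKe_i$, such that
$$q_{i-1}e_i=q_{i-1},\qquad q_{i-1}a_i=q_i.\tag{5}$$

For $\operatorname{Var}(R_2^1)$, let $c_I$ be the nearest-point retraction of $\Omega$ onto a nonempty interval $I$. If $I$ and $J$ meet, then $c_Ic_J=c_{I\cap J}$. Otherwise $c_Ic_J$ is constant. So these maps, together with $\varnothing$, form a monoid $K$ satisfying $xyx\approx yx$. Take $e_i=c_{[i-1,i]}$, $a_i=c_{\{i\}}$ and $q_i=c_{\{i\}}$.

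For $\operatorname{Var}(B_0^1)$, let $K$ consist of $\varnothing$, the partial identities on intervals, and the one-point maps $(i\to j)$ with $i\le j$. Take $e_i=\mathrm{id}_{[i-1,i]}$, $a_i=(i-1\to i)$ and $q_i=(0\to i)$.

To see that this second monoid lies in $\mathbf W$, let $(B_0^1)^{2n}$ act coordinatewise by partial maps on $\{0,1\}^{2n}$. Identify $i\in\Omega$ with the string $1^i0^{2n-i}$. The tuple consisting of $i$ entries $E_{11}$, then $j-i$ entries $E_{01}$, then $2n-j$ entries $E_{00}$ restricts on $\Omega$ to $(i\to j)$. Replacing each $E_{01}$ by $1$ gives $\mathrm{id}_{[i,j]}$. Hence $K$ is a quotient of a submonoid of $(B_0^1)^{2n}$.

Put $e_0=\varnothing$. In both cases, comparing images shows that $Ke_i\cap Ke_j=\{\varnothing\}$ whenever $|i-j|\ge2$.

*Step 2: the proper monoid.* Let $H=\prod_{i=0}^{2n}e_iKe_i$, with identity $1_H=(e_i)_i$, and let $U=K\times H$. Each $e_iKe_i$ is a quotient of the submonoid $e_iKe_i\cup\{1\}$ of $K$, so $U\in\mathbf W$.

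Let $X=\{s_0,\dots,s_{2n}\}$ act by the endomorphisms
$${}^{s_i}(k,h)=(h_i,1_H).$$
A word $s$ beginning with $s_i$ has $s^+=(e_i,1_H)$. If $|s|\ge2$, it acts as the constant map with that value. Let $T$ be the five-element quotient of $X^*$ that records $\min(|s|,2)$ and, for nonempty $s$, the parity of the index of its first letter.

We check condition (i) of Lemma 5 for nonempty words $s,t$ with the same image in $T$. If their first letters agree, they act in the same way. Otherwise every $u\in Us^+\cap Ut^+$ has first coordinate $\varnothing$, and so $u\,{}^sv=u=u\,{}^tv$. Condition (ii) holds with $z=s_0$. We obtain a finite proper monoid $M$.

*Step 3: separating the words.* Let $\xi:U\to N$ define a natural embedding, and put $\eta(k)=\xi(k,1_H)$. The map $\eta$ is injective. By (3),
$$\eta(k)\;{}^{\hat s_i}\xi(1,h)=\eta(kh_i)\qquad(k\in Ke_i,\ h\in H).\tag{6}$$

For each letter $x$, define $h^x\in H$ as follows. For $1\le i\le n$, put $h^x_{2i}=a_{2i}$. Put $h^x_{2i-1}=a_{2i-1}$ if $x=x_i$, and $h^x_{2i-1}=\varnothing$ otherwise. Now substitute for $x$ the element
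$$\theta(x)={}^{\hat s_1}\xi(1,h^x)\cdot{}^{\hat s_2}\xi(1,h^x)\in N.$$
Since $\hat s_i$ depends only on the parity of $i$, equations (5) and (6) give
$$\eta(q_{2i-2})\theta(x)=\begin{cases}\eta(q_{2i})&\text{if }x=x_i,\\ \eta(\varnothing)&\text{otherwise,}\end{cases}\qquad\quad \eta(\varnothing)\theta(x)=\eta(\varnothing).$$
Thus $\eta(q_0)\theta(w)=\eta(q_{2n})$. On the other hand, $\eta(q_0)\theta(w')$ is either $\eta(\varnothing)$ or $\eta(q_{2j})$ with $j<n$. Hence $\theta(w)\ne\theta(w')$. ∎

### Proof of Theorem C

Let $U=\{1,f,f',e_1,e_2,0\}$, arranged in levels
$$1>f>f'>\{e_1,e_2\}>0.$$
The product of two elements on different levels is the lower one. Within a level, $xy=y$. This is a right regular band.

Let four letters act by the following endomorphisms, sending all unlisted elements to $0$.

| Letter | Action | Image in $\mathbb Z_5$ |
|---|---|---|
| $s_1$ | $1,f\mapsto e_1$ | $1$ |
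| $s_2$ | $1,f,f'\mapsto e_2$ | $1$ |
| $t$ | $1\mapsto f$ | $2$ |
| $r$ | $1\mapsto f$ | $3$ |

The only words that do not act as the zero map are the empty word, $s_i$, $t$, $r$, $s_it$ and $s_ir$. Their images in $\mathbb Z_5$ are $0,1,2,3,3,4$, respectively.

For distinct words $x,y$ with the same image, $Ux^+\cap Uy^+=\{0\}$ unless $\{x,y\}=\{r,s_it\}$. In that case the intersection is $\{e_i,0\}$, and $e_i\,{}^rv=e_i\,{}^{s_it}v$ for all $v$. So Lemma 5 applies, with $z=tt$. It gives a proper monoid $M$ of order $6+3+5+5+3=22$.

In $M$, put $t'=f't$, $m=(e_1,3)$ and $m'=(0,3)$. Then
$$m=e_1r=s_1t,\qquad e_2r=s_2t',\qquad m'=s_1t'=m0=0m.\tag{7}$$
Here $0$ is the element of $U$; it is not a zero of $M$.

Let $x\mapsto(\nu(x),\gamma(x))$ be any homomorphism $M\to N\rtimes G$, where $N$ is completely regular and $G$ is a group. We show that it identifies $m$ and $m'$.

Since $U$ is a band, $\gamma(U)=\{1\}$. Hence $\nu(ux)=\nu(u)\nu(x)$ for $u\in U$, and $\gamma(m')=\gamma(m)$. Since $0s_1=0s_2$, the elements $s_1,s_2$ have the same image $g$ under $\gamma$.

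By Clifford's theorem [H, §4.1], $N$ is a semilattice of completely simple semigroups. Let $J$ be the homomorphism onto that semilattice. We use the standard consequence that $J(ab)=J(a)$ implies $a\in abN$.

The equations $e_1e_2=e_2$ and $e_2e_1=e_1$ give $J\nu(e_1)=J\nu(e_2)$. Hence $J\nu(m)=J\nu(e_2r)$. By (7), both $J\nu(s_1)$ and $J({}^g\nu(t'))$ lie above this element. Since $\nu(m')=\nu(s_1)\,{}^g\nu(t')$, we get $J\nu(m')\ge J\nu(m)$.

But $m'=m0$ gives $\nu(m')\in\nu(m)N$. Therefore $J\nu(m')=J\nu(m)$, and
$$\nu(m)\in\nu(m')N=\nu(0)\nu(m)N.$$
As $\nu(0)$ is idempotent, $\nu(m)=\nu(0)\nu(m)=\nu(m')$. ∎

## 5. Proof of Theorem B

Passing from identities between paths to semidirect products is the idea of Tilson's derived category and its consolidation [T]. The new ingredient is Proposition 8, and we give all details.

Let $M=US$ be proper. Consider a directed multigraph with vertex set $T$ and two kinds of labelled edge:

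- an **arrow** has a label $s\in S$ and goes from a vertex $g$ to $g\hat s$;
- a **$U$-loop** is a loop with a label in $U$.

An *arrow path* is a possibly empty path consisting of arrows. For a path $p$, let $[p]\in M$ be the product of its labels, let $C(p)$ be its set of arrows, and let $\bar p$ be the arrow path obtained by deleting its $U$-loops. Paths are *coterminal* if they have the same start and the same end. We also regard paths as words whose letters are edges.

**Lemma 7.** *Let $m\in Us$, and let $p$ be a path starting at $\hat m$.*

1. *If $r$ is an arrow path coterminal with $p$ and $C(r)\subseteq C(p)$, then $m[p]=(m[p])^+s[r]$.*
2. *If $\ell$ is a closed arrow path at the end of $p$ and $C(\ell)\subseteq C(p)$, then $m[p\ell]=m[p]$.*

*Proof.* Put $x=(m[p])^+$. We claim that $x=x(s[r])^+$ for every arrow path $r$ starting at $\hat m$ with $C(r)\subseteq C(p)$.

Moving elements of $U$ to the left shows that $m[p]\in Us[\bar p]$. So the claim holds for $\bar p$. It then holds for all prefixes of $\bar p$, because $(tt')^+=(tt')^+t^+$ for $t,t'\in S$.

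In general, use induction on length. Write $r=r_1a$ with $a$ an arrow, and choose a prefix $r_2a$ of $\bar p$. The paths $r_1$ and $r_2$ are coterminal, and the claim holds for both. By (2),
$$x(s[r_1a])^+=x\;{}^{s[r_1]}([a]^+)=x\;{}^{s[r_2]}([a]^+)=x(s[r_2a])^+=x.$$
This proves the claim.

In part 1, the two sides now have the same coordinates, so they are equal. Part 2 follows by applying part 1 to $\bar p$ and to $\bar p\ell$. ∎

**Proposition 8.** *Let $m\in M$, and let $p,q$ be coterminal paths starting at $\hat m$ that use the same set of edges. If $U$ satisfies the identity $p\approx q$, then $m[p]=m[q]$.*

*Proof.* List the arrows of each path in order of first occurrence. Let $Z$ be the set of arrows in the longest common initial segment of the two lists. We use induction on $|C(p)|-|Z|$.

*Equal lists.* Choose $s$ with $m\in Us$. For each visited vertex $v$, the set of arrows used up to the first arrival at $v$ is the same for $p$ and $q$. Choose an arrow path $r_v$ from $\hat m$ to $v$ within this set. For each edge $z$ starting at $v$, put
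$$\theta(z)={}^{s[r_v]}([z]^+)\in U.$$
By Lemma 7(1), $m[p']\in Us[r_v]$ for every prefix $p'$ of $p$ or of $q$ that ends at $v$. Repeated use of (1) therefore gives
$$(m[p])^+=m^+\theta(p)=m^+\theta(q)=(m[q])^+.$$
The second coordinates also agree, so $m[p]=m[q]$.

*Unequal lists.* Let $a\ne c$ be the next arrows after $Z$ in the lists of $p$ and $q$, respectively. Displaying their first occurrences, write
$$p=p_0\,a\,p_1\,c\,p_2,\qquad q=q_0\,c\,q_1\,a\,q_2,\qquad C(p_0)=C(q_0)=Z.$$
Let $v$ and $v'$ be the ends of $p_0$ and $q_0$. These two paths visit the same vertices. So within $Z$ there are arrow paths $r$ from $v'$ to $v$ and $r'$ from $v$ to $v'$. Define closed arrow paths at $v$ by
$$\beta=a\,\bar p_1\,r,\qquad\delta=r'\,c\,\bar q_1.$$
For words $\lambda,\mu$ in $\beta$ and $\delta$, put
$$F(\lambda)=m[p_0\,\lambda\,a\,p_1\,c\,p_2],\qquad G(\mu)=m[q_0\,r\mu r'\,c\,q_1\,a\,q_2].$$
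Writing $1$ for the empty word, we have $F(1)=m[p]$, and $G(1)=m[q]$ by Lemma 7(2).

We claim that $F(\lambda)=G(\mu)$ for each of the five pairs
$$(\lambda,\mu)=(1,\beta),\ (\beta\delta,\beta),\ (\delta\beta,\delta\beta),\ (\delta,\delta\beta),\ (\delta,1).\tag{8}$$

Apply the simultaneous substitution $a\mapsto\lambda a$, $c\mapsto r\mu r'c$ to $p$ and $q$. This gives coterminal paths $p^*,q^*$ with the same set of edges as before, and $U$ satisfies $p^*\approx q^*$. For the first two pairs in (8), the first arrow outside $Z$ is $a$ in both new paths. For the other three pairs it is $c$ in both. The common initial segment has grown, so $m[p^*]=m[q^*]$ by induction.

Every pair in (8) also satisfies
$$C(\mu)\subseteq C(\lambda\beta),\qquad C(\lambda)\subseteq C(\mu\delta).$$
Consequently, in each of $p^*$ and $q^*$, every inserted closed path after the first uses only arrows that have already occurred. Lemma 7(2) lets us delete these later insertions. Thus $m[p^*]=F(\lambda)$ and $m[q^*]=G(\mu)$, proving the claim.

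Next we show that $F(\beta\delta)=F(\delta\beta)$. The monoid $U$ acts by right multiplication on the fibre $M_v=\{x\in M:\hat x=v\}$. Let $U_v$ be the resulting transformation monoid, which is a quotient of $U$.

For a closed path $\ell$ at $v$ and $x\in M_v$, the elements $x[\ell]$ and $x[\ell]^+$ have the same coordinates, so they are equal. Hence the maps $b:x\mapsto x[\beta]$ and $d:x\mapsto x[\delta]$ belong to $U_v$. Lemma 7(2), applied with $x$ in place of $m$, gives
$$b^2=b,\qquad d^2=d,\qquad bdb=bd,\qquad dbd=db.$$
In the identity $p\approx q$, substitute $b$ for $a$, $d$ for $c$, and $1$ for every other edge. The result is $bd=db$. So $F(\beta\delta)=F(\delta\beta)$.

Combining this with (8),
$$m[p]=F(1)=G(\beta)=F(\beta\delta)=F(\delta\beta)=G(\delta\beta)=F(\delta)=G(1)=m[q].\qquad∎$$

Proposition 8 also holds when edges have arbitrary labels $n\in M$ and go from $g$ to $g\hat n$. To see this, write $n=us$ and replace the edge by a $U$-loop followed by an arrow. We use this form below.

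*Proof of Theorem B(1).* For $g\in T$ and $n\in M$, let $\rho(g,n)$ be the partial map $x\mapsto xn$ of $M$ with domain $M_g$. The product $\rho(g,n)\rho(h,n')$ is $\rho(g,nn')$ if $h=g\hat n$, and is empty otherwise. So these maps, together with the identity and the empty map, form a monoid $I$. It is finite if $M$ is finite. The map
$$M\to I^T\rtimes T,\qquad n\mapsto\big((\rho(g,n))_{g\in T},\ \hat n\big)$$
is a homomorphism. It is injective because $\rho(1,n)$ sends $1$ to $n$.

It remains to show that $I$ satisfies every identity $w\approx w'$ that holds in both $U$ and $B_2^1$. The two words involve the same letters. Fix an assignment of the letters in $I$. Letters assigned the identity may be deleted. If a letter is assigned the empty map, both sides evaluate to the empty map.

We may therefore assume that the words are nonempty and that each letter $z$ is assigned some $\rho(g_z,n_z)$. Regard $z$ as an edge labelled $n_z$ from $g_z$ to $h_z=g_z\hat n_z$. If neither word is a path, both evaluate to the empty map.

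Suppose that $w$ is a path from $g$ to $h$. For any function $\chi:T\to\{0,1\}$, the substitution $z\mapsto E_{\chi(g_z),\chi(h_z)}$ sends $w$, and hence $w'$, to $E_{\chi(g),\chi(h)}$. Since $\chi$ is arbitrary, $w'$ is also a path from $g$ to $h$. By Proposition 8, $m[w]=m[w']$ for every $m\in M_g$. So the two words have the same value in $I$. ∎

*Proof of Theorem B(2).* If $1$ is the only idempotent of $U$, then $S^+=\{1\}$, the congruence $\sigma$ is trivial, and $M\cong U\rtimes T$. Otherwise the two sides of every identity of $U$ involve the same letters.

Let $L$ be the free object of $\operatorname{Var}(U)$ on the set $T\times M$. It is finite if $M$ is finite. Regard its generator $(g,n)$ as an edge labelled $n$ starting at $g$. For $n\in M$, put
$$\tilde n=\big(((g,n))_{g\in T},\ \hat n\big)\in L^T\rtimes T.$$

Suppose that $\tilde n_1\cdots\tilde n_k=\tilde n'_1\cdots\tilde n'_l$. Evaluating the first coordinates at $1\in T$ gives two paths starting at $1$ that form an identity of $U$. They use the same edges, and they are coterminal because the second coordinates agree. Proposition 8 with $m=1$ gives $n_1\cdots n_k=n'_1\cdots n'_l$.

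Hence $\tilde n\mapsto n$ extends to a homomorphism from the subsemigroup generated by the elements $\tilde n$ onto $M$. ∎
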